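\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{asm}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\E{\mathbb E}\def\P{\mathbb P}\def\Hd{\mathbb H_d}
\def\L{\mathcal L}\def\Ee{\mathcal E}\def\D{\mathscr D}\def\V{\mathrm V}
\def\d{\mathrm d}\def\e{\mathrm e}\def\i{\mathrm i}
\def\<{\langle}\def\>{\rangle}\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{\bf A comparison principle for matrix-valued\\ additive functionals of Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
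Let $X$ be a stationary Markov process and $Y$ a reversible one with the same invariant measure. We show that one scalar estimate, for the resolvent of $X$ in the Dirichlet space of $Y$, bounds every Schatten moment of order $p\ge2$ of every matrix-valued additive functional of $X$ by $Cp$ times the same moment for $Y$. The constant does not depend on the dimension or on the observable, and no gap or mixing condition is imposed. The order $p$ is optimal, and the comparison fails for $p<2$. This gives a finite-time, noncommutative form of the Peskun--Tierney ordering. The proof rests on a Calder\'on--Zygmund type decomposition of matrix potentials, valid for every reversible process. Under an iterated Poincar\'e inequality we also obtain a dimension-free matrix Rosenthal inequality with the optimal orders $\sqrt p$ and $p$, in continuous and discrete time.
\end{abstract}

\section{Introduction and Main Results}

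Fix a Borel probability measure $\mu$ on a Polish space $E$. All Markov processes below are jointly measurable, have initial and invariant law $\mu$, and have a strongly continuous semigroup on $L^2(\mu)$. Let $\Hd$ be the space of Hermitian $d\times d$ matrices. For a process $X$ and a function $F:E\to\Hd$, put
\[
S^X_t(F):=\int_0^tF(X_r)\,\d r .
\]
We write $|A|_p=(\tr|A|^p)^{1/p}$ for the Schatten norm of a matrix, and $\|A\|_p=(\E|A|_p^p)^{1/p}$ for a random matrix or a function on $(E,\mu)$. We ask when one process averages at least as well as another, in the strong sense that
\begin{equation}\label{eq:question}
\|S^X_t(F)\|_p\le\kappa\,\|S^Y_t(F)\|_p\qquad\text{for all $d$ and all $F:E\to\Hd$.}
\end{equation}
Such an inequality transfers to $X$ any moment estimate for $Y$, however it was obtained.

The classical comparison theorems are asymptotic. Peskun \cite{Pe} and Tierney \cite{Ti} proved that, among reversible chains, a larger Dirichlet form gives smaller asymptotic variances; see \cite{AL} for a non-reversible extension. Adding a divergence-free drift to a reversible diffusion lowers asymptotic variances \cite{HNW} and raises the large deviation rate function \cite{RS}. At finite times, Wu \cite{Wu} bounded exponential moments of scalar functionals through the symmetrized Dirichlet form; see also \cite{GGW}.

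A different line of work gives explicit bounds from a gap. The weakest gap condition in common use is the iterated Poincar\'e inequality for the generator $\L$,
\begin{equation}\label{eq:IP}
\|\L u\|_2\ge\eta\|u\|_2,\qquad u\in\D(\L),\ \mu(u)=0,
\end{equation}
also called a singular-value gap \cite{Ch,Xu}. It does not imply mixing. Huang and Li \cite{HL} deduced from it a scalar Bernstein-type inequality, and reported that they had not succeeded in extending it to matrices. Zhu \cite{Zhu} obtained the classical Bernstein form for scalar observables, as a case of a theorem assuming only that the resolvent is bounded from a dual space $\mathrm W^*$ to $\mathrm W$. That theorem is our starting point. Matrix concentration inequalities are available under an absolute spectral gap \cite{GLSS,NSW,Ka} and under $\psi$-mixing \cite{VS}. Matrix Rosenthal inequalities are known for independent summands \cite{JZ} and for geometrically $V$-ergodic chains \cite{PXZ}. Naor, Rao and Regev \cite{NRR} treated unbounded scalar observables under an absolute gap and raised the Schatten-valued case, where their argument breaks down.

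We prove \eqref{eq:question} under a form of Zhu's hypothesis. Let $X$ have generator $\L$ and resolvent $R_s=(s-\L)^{-1}$. Let $Y$ be reversible, with generator $\L_Y$ and Dirichlet form $\Ee(u)=\|(-\L_Y)^{1/2}u\|_2^2$, and set $Q_s:=s-\L_Y$.

\begin{asm}[Resolvent bound in a Dirichlet space]\label{AS}
For a given $s>0$ there is $K\ge1$ such that, for all real $f,g\in L^2(\mu)$,
\[
|\<f,R_sg\>|\le K\,\|Q_s^{-1/2}f\|_2\,\|Q_s^{-1/2}g\|_2 .
\]
\end{asm}

\begin{rem}\label{rem:Zhu}
Suppose that the hypothesis of \cite{Zhu} holds with constant $K_0$ for $\mathrm W=\{u\in\D(\Ee):\mu(u)=0\}$, normed by $\Ee^{1/2}$. Then Assumption~\ref{AS} holds for all $s$ with $K=1+K_0$. It suffices to check this on mean-zero functions. There $s\|R_sf\|_2^2\le\<f,R_sf\>\le K_0\|f\|^2_{\mathrm W^*}$, and likewise for $R_s^*$. Write $f=f_1+f_2$ with $f_2=sQ_s^{-1}f$, and split $g$ in the same way. Then
\[
|\<f,R_sg\>|\le\big(K_0^{1/2}\|f_1\|_{\mathrm W^*}+s^{-1/2}\|f_2\|_2\big)\big(K_0^{1/2}\|g_1\|_{\mathrm W^*}+s^{-1/2}\|g_2\|_2\big),
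\]
and $\|f_1\|_{\mathrm W^*}^2+s^{-1}\|f_2\|_2^2=\|Q_s^{-1/2}f\|_2^2$. Unlike the hypothesis of \cite{Zhu}, Assumption~\ref{AS} does not imply \eqref{eq:IP}, or even ergodicity.
\end{rem}

The letters $C,c$ denote positive absolute constants, which may change from line to line.

\begin{thm}\label{main}
Under Assumption~\ref{AS}, for all $p\in[2,\infty)$, $t>0$, $d\ge1$ and $F\in L^p(\mu;\Hd)$,
\begin{equation}\label{eq:main}
\|S_t^X(F)\|_p\le CK\,(p+st)\,\|S^Y_{1/s}(F)\|_p .
\end{equation}
In particular, if the assumption holds for $s=1/t$, then \eqref{eq:question} holds with $\kappa=CKp$.
\end{thm}

Rectangular matrices are covered by Hermitian dilation. Assumption~\ref{AS} holds with $K=1$ whenever the symmetrized Dirichlet form of $X$ dominates $\Ee$. Even in this case the factor $p$ is needed.

\begin{thm}\label{sharp}
For every $p\ge2$ there are reversible processes $X,Y$ with the same invariant measure and Dirichlet forms $\Ee_X\ge\Ee_Y$, an integer $d$ and a bounded $F:E\to\Hd$ such that
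\[
\|S_1^X(F)\|_p\ge c\,p\,\|S_1^Y(F)\|_p>0 .
\]
\end{thm}

The dimension in this example grows with $p$. We do not determine the best constant for fixed $d$.

The two processes are linked through an analytic quantity. Rescale time so that $s=1$, and write $Q=Q_1$ and $R=R_1$. Operators on $L^2(\mu)$ act entrywise on vector- and matrix-valued functions. For such functions $\<u,v\>=\mu(\tr u^*v)$ and $\|u\|_\V^2=\|u\|_2^2+\Ee(u)=\|Q^{1/2}u\|_2^2$. For bounded $G:E\to\Hd$, let $M_G$ be multiplication by $G$ on $L^2(\mu;\C^d)$, and set
\[
\alpha(G):=\|Q^{-1/2}G\|_2,\qquad
\beta(G):=\|Q^{-1/2}M_GQ^{-1/2}\|=\sup_{u:E\to\C^d,\ \|u\|_\V\le1}|\mu(u^*Gu)| .
\]
These are matrix versions of the two parameters in Zhu's inequality. For bounded $F$, $\lambda>0$ and $p>2$, define
\[
a_F(\lambda):=\inf_{\beta(G)\le\lambda}\alpha(F-G)^2,\qquad
N_p(F):=\Big((p-2)\int_0^\infty\lambda^{p-3}a_F(\lambda)\,\d\lambda\Big)^{1/p},
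\]
where the infimum runs over bounded $G:E\to\Hd$.

\begin{thm}\label{structure}
Let $F:E\to\Hd$ be bounded and let $p>2$.
\begin{enumerate}
\item[\rm(i)] Suppose that Assumption~\ref{AS} holds with $s=1$, and let $T$ be an independent exponential time of mean one. Then
\[
\|S_T^X(F)\|_p\le CKp\,N_p(F),\qquad\|S^X_t(F)\|_p\le CK(p+t)N_p(F)\quad(t>0).
\]
\item[\rm(ii)] For every reversible process $Y$ and every $\lambda>0$,
\begin{equation}\label{eq:CZ}
a_F(8\lambda)\le12\,\E\tr\big(|S_1^Y(F)|-\lambda\big)_+^2 .
\end{equation}
Consequently $N_p(F)\le8\|S_1^Y(F)\|_p$.
\end{enumerate}
\end{thm}

Taking $X=Y$, we see that $\alpha$ and $\beta$ determine the $p$-th Schatten moment of a reversible process up to a factor $Cp$. The main point is \eqref{eq:CZ}: a truncation of the random matrix $S_1^Y(F)$ can be matched, up to absolute constants, by a splitting of the observable. This is a $K$-closedness property in the spirit of Pisier \cite{Pi}; see \cite{Mo} for recent matrix-valued results of this kind on spaces of homogeneous type.

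Section~\ref{sec:proof} proves Theorems~\ref{main} and~\ref{structure}. Section~\ref{sec:appl} derives the Rosenthal inequality under \eqref{eq:IP} and the ordering by Dirichlet forms. Section~\ref{sec:sharp} proves Theorem~\ref{sharp}. It also shows that the comparison fails for $p<2$, and that for non-reversible $X$ the resolvent bound cannot be replaced by a comparison of variances.

\section{Proof of Theorems \ref{main} and \ref{structure}}\label{sec:proof}

After rescaling time, the two parts of Theorem~\ref{structure} give \eqref{eq:main} for bounded $F$ and $p>2$. The case $p=2$ follows by letting $p\downarrow2$. Since $\|S_t(F)\|_p\le t\|F\|_p$ for any process, the inequality extends to $F\in L^p$ by density. It therefore suffices to prove Theorem~\ref{structure}. In the next two subsections $S=S^X$.

\subsection{From the resolvent to exponential moments}

The resolvent controls time-ordered products, and we need to pass from these to their unordered sum. We use the half-disc interpolation of \cite{GLSS}, which builds on \cite{SBT}, combined with majorization as in \cite{HKT}. The resulting inequality has no dimensional term.

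\begin{lem}\label{lem:ordered}
Let $H:[0,t]\to\Hd$ be bounded and measurable, and let
\[
I_k:=\int_{0<r_1<\dots<r_k<t}H(r_1)\cdots H(r_k)\,\d r_1\cdots\d r_k .
\]
Then $\tr\big(\e^{\pi|I_1|/4}-1\big)^2\le2\pi\sum_{k\ge1}|I_k|_2^2$.
\end{lem}

\begin{proof}
The entire function $U_\zeta=I+\sum_{k\ge1}\zeta^kI_k$ is the value at time $t$ of the solution of $U'=\zeta UH$, $U(0)=I$. It is invertible, and unitary for $\zeta\in\i\R$. Let $\sigma_j$ denote singular values and $\lambda_j$ eigenvalues, both in decreasing order. The function
\[
h_k(\zeta):=\sum_{j\le k}\log\sigma_j(U_\zeta)=\log|{\wedge^k}U_\zeta|_\infty
\]
is continuous and subharmonic, and it vanishes on $\i\R$. On the right half of the unit disc it is therefore at most the Poisson integral of the odd reflection of its boundary values. As $x\downarrow0$, this gives
\[
h_k(x)\le\frac{2x}\pi\int_{-\pi/2}^{\pi/2}h_k(\e^{\i\phi})\cos\phi\,\d\phi+O(x^2).
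\]
Also $h_k(x)=x\sum_{j\le k}\lambda_j(I_1)+O(x^2)$, because $U_x^*U_x=I+2xI_1+O(x^2)$. Let $\omega$ be the probability measure $\frac12\cos\phi\,\d\phi$ on $(-\pi/2,\pi/2)$. We have shown that the vector $(\frac\pi4\lambda_j(I_1))_j$ is weakly majorized by $(\int\log\sigma_j(U_{\e^{\i\phi}})\,\d\omega)_j$.

The function $x\mapsto(\e^x-1)_+^2$ is convex and nondecreasing. By \cite[Chapter II]{Bh}, Jensen's inequality and the bound $\sigma_j(U)\le1+\sigma_j(U-I)$,
\[
\tr\big(\e^{\pi I_1/4}-1\big)_+^2\le\int\sum_j\big(\sigma_j(U_{\e^{\i\phi}})-1\big)_+^2\,\d\omega
\le\frac12\int_0^{2\pi}|U_{\e^{\i\phi}}-I|_2^2\,\d\phi=\pi\sum_{k\ge1}|I_k|_2^2 .
\]
Adding the same inequality for $-H$ finishes the proof.
\end{proof}

\begin{prp}\label{prp:exp}
In the setting of Theorem~\ref{structure}{\rm(i)}, let $G:E\to\Hd$ be bounded, and let $b>0$ satisfy $\beta(G)\le b$. Then
\begin{equation}\label{eq:exp}
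\|S_T(G)\|_2^2\le2K\alpha(G)^2,\qquad
\E\tr\big(\e^{|S_T(G)|/(6Kb)}-1\big)^2\le\frac{3\alpha(G)^2}{b^2}.
\end{equation}
\end{prp}

\begin{proof}
Assumption~\ref{AS} says that $R=Q^{-1/2}BQ^{-1/2}$ with $\|B\|\le K$. The entrywise extension of $B$ to complex matrix-valued functions has the same norm. If $\mathcal G$ denotes left or right multiplication by $G$ on such functions, then $\|Q^{-1/2}\mathcal GQ^{-1/2}\|\le b$. Indeed, left multiplication acts column by column, and $uG=(Gu^*)^*$.

Define $I_k$ from $H(r)=G(X_r)$ on $[0,T]$. Expand $I_kI_k^*$ and order the $2k$ integration times. This produces $\binom{2k}k$ terms of the form
\[
\int_{0<t_1<\dots<t_{2k}<T}\mathcal G_1(X_{t_1})\cdots\mathcal G_{2k}(X_{t_{2k}})\,I\ \d t_1\cdots\d t_{2k},
\]
where each $\mathcal G_j$ is a left or right multiplication. By the Markov property, the expected trace of this term is $\<G,R\mathcal G_2R\cdots\mathcal G_{2k-1}RG\>$. Hence
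\[
\E|I_k|_2^2\le\binom{2k}kK^{2k-1}\alpha(G)^2b^{2k-2}.
\]
The case $k=1$ is the first claim. Lemma~\ref{lem:ordered}, applied to $H/(4Kb)$, gives
\[
\E\tr\big(\e^{\pi|S_T(G)|/(16Kb)}-1\big)^2\le\frac{2\pi\alpha(G)^2}{Kb^2}\sum_{k\ge1}4^{-k},
\]
which implies the second.
\end{proof}

\subsection{From exponential moments to Schatten moments}

We prove Theorem~\ref{structure}(i) by a Marcinkiewicz argument, keeping track of the constants. For a random Hermitian matrix $A$, let $n(A,y)$ be the expected number of eigenvalues of modulus greater than $y$. The min-max principle gives $n(A+B,y+z)\le n(A,y)+n(B,z)$. By \eqref{eq:exp},
\begin{equation}\label{eq:count}
n\big(S_T(G),6Kby\big)\le8\alpha(G)^2b^{-2}\e^{-2y},\qquad y\ge1,\ \beta(G)\le b .
\end{equation}

\emph{The case $p\ge4$.} Fix $\lambda,\eps>0$, and put $\lambda_k=2^{-k}\lambda$ and $\psi(x)=a_F(x)/x^2$. For $k\ge0$ choose $G_k$ with $\beta(G_k)\le\lambda_k$ and $\alpha(F-G_k)^2\le a_F(\lambda_k)+\eps\lambda_k^2$. Since $a_F$ is nonincreasing, $D_k=G_k-G_{k+1}$ satisfies
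\[
\beta(D_k)\le2\lambda_k,\qquad\alpha(D_k)^2\le\lambda_k^2\big(\psi(\lambda_{k+1})+4\eps\big).
\]
Thus \eqref{eq:count} and the $L^2$ bound in \eqref{eq:exp} give
\begin{align*}
n\big(S_T(D_k),12Kp(k+1)\lambda_k\big)&\le2\big(\psi(\lambda_{k+1})+4\eps\big)\e^{-2p(k+1)},\\
n\big(S_T(F-G_0),2K\lambda\big)&\le\psi(\lambda)+\eps .
\end{align*}
Moreover $\alpha(G_k)\le\sqrt d\,\beta(G_k)\to0$, so $n(S_T(G_k),K\lambda)\to0$. Now write $F=(F-G_0)+\sum_{j<k}D_j+G_k$, and let $k\to\infty$ and $\eps\to0$. We obtain
\[
n\big(S_T(F),50Kp\lambda\big)\le2\sum_{k\ge0}\e^{-2pk}\psi(2^{-k}\lambda).
\]
Integration against $p\lambda^{p-1}\d\lambda$ yields
\[
\frac{\|S_T(F)\|_p^p}{(50Kp)^p}\le\frac{2p}{p-2}\sum_{k\ge0}(2\e^{-2})^{pk}\,N_p(F)^p\le5N_p(F)^p .
\]

\emph{The case $2<p<4$.} Let $\varphi(x)=\min(x^2,x^4)$. Subadditivity of $n$ gives
\[
\E\tr\varphi(A+B)\le\E\tr\varphi(2A)+\E\tr\varphi(2B)\le16\|A\|_4^4+4\|B\|_2^2 .
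\]
Choose $G$ with $\beta(G)\le\lambda$ and $\alpha(F-G)^2\le a_F(\lambda)+\eps$. Then $a_G\le4a_F+2\eps$ on $(0,\lambda)$, and $a_G=0$ on $[\lambda,\infty)$. Apply the case $p=4$ to $G$ and the $L^2$ bound to $F-G$, and let $\eps\to0$. Using again that $a_F$ is nonincreasing, we get
\[
\E\tr\varphi\Big(\frac{S_T(F)}{K\lambda}\Big)\le\frac C{\lambda^4}\int_0^\lambda x\,a_F(x)\,\d x .
\]
After integration against $\lambda^{p-1}\d\lambda$ this becomes
\[
\frac{2\,\|S_T(F)\|_p^p}{(p-2)(4-p)K^p}\le\frac{C\,N_p(F)^p}{(p-2)(4-p)},
\]
which is the required bound.

\emph{Fixed times.} Here we use stationary increments, as in \cite[Lemma 2.1]{Zhu}. The matrix $S_t(F)$ has the law of $S_{T+t}(F)-S_T(F)$, and $\|S_{T+t}(F)\|_p^p\le\e^t\|S_T(F)\|_p^p$. So $\|S_t(F)\|_p\le(1+\e)\|S_T(F)\|_p$ for $t\le p$. A longer interval splits into $\lceil t/p\rceil$ pieces of length at most $p$. This proves Theorem~\ref{structure}(i).

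\subsection{Lifting a matrix density to path space}

We prove \eqref{eq:CZ} by duality. In this subsection $Y$ is a reversible chain on a finite set, with jump rates $q(x,y)$ and $\mu(x)>0$ for all $x$. Thus $\Ee(u)=\frac12\sum_{x,y}\mu(x)q(x,y)|u(y)-u(x)|_2^2$.

\begin{lem}\label{lem:lift}
Let $\rho:E\to\Hd$ be positive semidefinite. There is a Hermitian random matrix $Z$ such that $\E[Z\,|\,Y_r]=\rho(Y_r)$ for all $r\in[0,1]$, and
\[
\|Z\|_1\le4\|\rho^{1/2}\|_\V^2,\qquad\|Z\|_2^2\le6\|\rho\|_\V^2 .
\]
\end{lem}

The difficulty is to obtain both bounds for the same $Z$. We build $Z$ from the square of a damped martingale, and the strength of the damping balances the two.

\begin{proof}
We may assume $\rho\ne0$. Put
\[
u=\rho^{1/2},\qquad\Delta_{xy}=u(y)-u(x),\qquad\Gamma(x)=\sum_yq(x,y)\Delta_{xy}^2,\qquad\gamma=\frac{\|u\|_\V^2}{\|\rho\|_\V^2}.
\]
We have $\rho(y)-\rho(x)=u(y)\Delta_{xy}+\Delta_{xy}u(x)$. The two terms have a nonnegative Hilbert--Schmidt inner product, so
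\[
|u(y)\Delta_{xy}|_2^2+|\Delta_{xy}u(x)|_2^2\le|\rho(y)-\rho(x)|_2^2 .
\]
By reversibility and the identity $\Delta_{xy}^2=u(y)\Delta_{xy}-u(x)\Delta_{xy}$, it follows that
\begin{equation}\label{eq:energy}
\mu(\tr\Gamma)=2\Ee(u),\qquad\mu(\tr u\Gamma u)\le\Ee(\rho),\qquad\sum_{x,y}\mu(x)q(x,y)|\Delta_{xy}^2|_2^2\le4\Ee(\rho).
\end{equation}

Let $M_r=u(Y_r)-u(Y_0)-\int_0^r\L_Yu(Y_{r'})\,\d r'$, and let $[M]_r$ be the sum of the squares of the jumps of this martingale up to time $r$. Inside time integrals, $u$ and $\Gamma$ are evaluated at the current state of $Y$. Define $v$ as the solution of a linear equation, and then a Hermitian martingale $(Z_r)$, by
\begin{align*}
v_r&=u(Y_0)+\tfrac12M_r+\gamma\int_0^r(u-v)\Gamma\,\d r',\\
Z_r&=\rho(Y_0)+\tfrac12\int_0^r\big(v_-\,\d M+\d M\,v_-^*\big)+\tfrac12\Big([M]_r-\int_0^r\Gamma\,\d r'\Big).
\end{align*}
On $[0,1]$ these processes are bounded by polynomials in the number of jumps, so they have all moments. We take $Z=Z_1$.

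\emph{Conditional means.} Consider such a process $W$, which has derivative $b_r$ between jumps and increases by $c_r(y)$ if $Y$ jumps to $y$ at time $r$. Dynkin's formula for $W_r\mathbf 1_{\{Y_r=x\}}$ and reversibility show that $m_r(x)=\E[W_r\,|\,Y_r=x]$ satisfies
\begin{equation}\label{eq:forward}
\partial_rm_r(x)=\L_Ym_r(x)+\sum_yq(x,y)\,\E[c_r(x)\,|\,Y_r=y]+\E[b_r\,|\,Y_r=x].
\end{equation}
For $W=v$ this reads $\partial_rm=\L_Y(m-u)+\gamma(u-m)\Gamma$, with $m_0=u$. Hence $\E[v_r\,|\,Y_r]=u(Y_r)$.

For $W=Z$, the jump from $x$ to $y$ is $\frac12(v_-\Delta_{xy}+\Delta_{xy}v_-^*+\Delta_{xy}^2)$. By what we have just shown, its conditional mean given the state $x$ is $\frac12(\rho(y)-\rho(x))$. As $(Z_r)$ is a martingale, each of the last two terms of \eqref{eq:forward} equals $-\frac12\L_Y\rho(x)$. So $\partial_rm=\L_Y(m-\rho)$ with $m_0=\rho$, and therefore $\E[Z\,|\,Y_r]=\E[Z_r\,|\,Y_r]=\rho(Y_r)$.

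\emph{The $L^1$ bound.} The product rule for $vv^*$ gives $Z=Z^+-Z^-$, where
\begin{align*}
Z^+&=v_1v_1^*+\tfrac14[M]_1+\gamma\int_0^1\big(v\Gamma v^*+(v-u)\Gamma(v-u)^*\big)\,\d r,\\
Z^-&=\int_0^1\big(\tfrac12\Gamma+\gamma\,u\Gamma u\big)\,\d r .
\end{align*}
Both matrices are positive semidefinite. By \eqref{eq:energy}, $\E\tr Z^-\le\Ee(u)+\gamma\Ee(\rho)$. Since $\E\tr Z=\|u\|_2^2$, we get
\[
\E\tr Z^-\le\E\tr Z^+\le\|u\|_\V^2+\gamma\Ee(\rho)\le2\|u\|_\V^2 .
\]
This proves the $L^1$ bound. It also shows that
\begin{equation}\label{eq:damp}
\E\int_0^1\tr(v\Gamma v^*)\,\d r\le\frac{2\|u\|_\V^2}\gamma=2\|\rho\|_\V^2 .
\end{equation}

\emph{The $L^2$ bound.} The squared norm of a jump of $Z$ is at most $2|v_-\Delta_{xy}|_2^2+\frac12|\Delta_{xy}^2|_2^2$. The martingale isometry, \eqref{eq:energy} and \eqref{eq:damp} now give
\[
\|Z\|_2^2\le\|\rho\|_2^2+4\|\rho\|_\V^2+2\Ee(\rho)\le6\|\rho\|_\V^2 .\qedhere
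\]
\end{proof}

\subsection{Decomposition of the observable}

We turn to Theorem~\ref{structure}(ii). The decomposition comes from a minimization problem. Scalar Calder\'on--Zygmund decompositions have been obtained in a similar spirit from obstacle problems; see \cite{CCLZ} and its references. Our constraint is a pair of operator inequalities rather than a pointwise bound.

\emph{Step 1: finite chains.} Let $\ell=8\lambda$. Choose $G$ minimizing $\frac12\alpha(F-G)^2$ subject to $\ell Q\mp M_G\ge0$, which is the constraint $\beta(G)\le\ell$. Put $H=F-G$ and $\rho=Q^{-1}H$, so that $\|\rho\|_\V=\alpha(H)$.

This finite-dimensional convex problem is strictly feasible at $G=0$. By the Karush--Kuhn--Tucker theorem \cite[Section 5.9]{BV}, there are positive semidefinite operators $\Lambda_\pm$ on $L^2(\mu;\C^d)$ such that
\[
(\ell Q\mp M_G)\Lambda_\pm=0,\qquad\<\rho,G'\>=\mathrm{Tr}\big((\Lambda_+-\Lambda_-)M_{G'}\big)\quad\text{for all }G':E\to\Hd .
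\]
Write each $\Lambda_\pm$ as a sum of rank-one operators $w\<w,\cdot\>$, and collect the vectors $w$ as the columns of a matrix-valued function $w_\pm$. The two conditions become
\begin{equation}\label{eq:KKT}
\ell\,Qw_\pm=\pm Gw_\pm,\qquad\rho=\rho_+-\rho_-,\quad\text{where }\rho_\pm=w_\pm w_\pm^* .
\end{equation}
In particular,
\begin{equation}\label{eq:pair}
\<F,\rho\>=\<H,\rho\>+\<G,\rho\>=\alpha(H)^2+\ell\big(\|w_+\|_\V^2+\|w_-\|_\V^2\big).
\end{equation}

We next show that there is no cancellation between $\rho_+$ and $\rho_-$. For any matrix-valued $w$, the matrix $\L_Y(ww^*)-(\L_Yw)w^*-w(\L_Yw)^*$ is positive semidefinite. Hence $Q(ww^*)\le(Qw)w^*+w(Qw)^*$ pointwise, and \eqref{eq:KKT} gives
\[
\ell\,Q\rho_\pm\le\pm(G\rho_\pm+\rho_\pm G).
\]
Pair these inequalities with $\rho_\mp\ge0$ and add them. The right-hand sides cancel, so $\<Q\rho_+,\rho_-\>\le0$. Therefore
\begin{equation}\label{eq:obtuse}
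\|\rho_+\|_\V^2+\|\rho_-\|_\V^2\le\|\rho\|_\V^2=\alpha(H)^2 .
\end{equation}

The Araki--Yamagami inequality \cite{AY} states that $\big|\,|A|-|B|\,\big|_2\le\sqrt2\,|A-B|_2$ for all matrices $A,B$ of the same size. It implies $\|\rho_\pm^{1/2}\|_\V^2\le2\|w_\pm\|_\V^2$. Apply Lemma~\ref{lem:lift} to $\rho_+$ and to $\rho_-$, and let $Z$ be the difference of the two random matrices. Using \eqref{eq:obtuse}, we have
\[
\E[Z\,|\,Y_r]=\rho(Y_r),\qquad\|Z\|_1\le8\big(\|w_+\|_\V^2+\|w_-\|_\V^2\big),\qquad\|Z\|_2\le\sqrt{12}\,\alpha(H).
\]
Write $S=S_1^Y(F)$ and truncate its eigenvalues at $\pm\lambda$. Then
\[
\<F,\rho\>=\E\tr(SZ)\le\lambda\|Z\|_1+\big\|(|S|-\lambda)_+\big\|_2\|Z\|_2 .
\]
Compare this with \eqref{eq:pair}. Since $\ell=8\lambda$, the terms containing $w_\pm$ cancel, and we are left with $\alpha(H)\le\sqrt{12}\,\|(|S|-\lambda)_+\|_2$. This is \eqref{eq:CZ}.

\emph{Step 2: general processes.} Both sides of \eqref{eq:CZ} are continuous in $F$ for the uniform norm, so we may assume that $F$ takes finitely many values. For $h>0$ let $\L_h=(\e^{h\L_Y}-I)/h$. This operator generates a reversible jump process $Y^h$ whose Dirichlet form satisfies $\Ee_h\le\Ee$ and $\Ee_h(u)\le\|u\|_2^2/h$.

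Take increasing finite $\sigma$-fields $\mathcal F_n$ which generate the Borel $\sigma$-field and make $F$ measurable, and let $\pi_n$ be the corresponding conditional expectations. Then $\pi_n\L_h\pi_n$ generates a reversible chain $Y^{h,n}$ on the atoms of $\mathcal F_n$ of positive measure. Its Dirichlet form is the restriction of $\Ee_h$. Let $\delta_{h,n}$, $\delta_h$ and $\delta$ be the right-hand side of \eqref{eq:CZ} for $Y^{h,n}$, $Y^h$ and $Y$.

The semigroups converge strongly as $n\to\infty$, and then as $h\to0$. The mixed moments of the entries of $S_1(F)$ are time integrals of products of these semigroups and bounded multiplications, so they converge too. Since $S_1(F)$ is uniformly bounded, it follows that $\delta_{h,n}\to\delta_h$ and $\delta_h\to\delta$.

Step 1 provides $\mathcal F_n$-measurable functions $G_n$ such that
\[
|\mu(u^*G_nu)|\le8\lambda\big(\|u\|_2^2+\Ee_h(u)\big),\qquad
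|\<F-G_n,v\>|^2\le\delta_{h,n}\big(\|v\|_2^2+\Ee_h(v)\big)
\]
for all $\mathcal F_n$-measurable vector-valued $u$ and matrix-valued $v$. Testing on atoms gives $|G_n|_\infty\le8\lambda(1+1/h)$. Let $G$ be a weak$^*$ limit of a subsequence. It satisfies both inequalities, with $\delta_h$ in place of $\delta_{h,n}$, for test functions measurable with respect to some $\mathcal F_m$. By density it satisfies them for all $u,v\in L^2$. Since $\Ee_h\le\Ee$, we conclude that $a_F(8\lambda)\le\delta_h$. Letting $h\to0$ proves \eqref{eq:CZ}.

Finally, \eqref{eq:CZ} gives $a_F(\lambda)\le12\,\E\tr\big(S^2\mathbf 1_{\{8|S|>\lambda\}}\big)$, and hence $N_p(F)^p\le12\cdot8^{p-2}\|S\|_p^p$. This completes the proof of Theorems~\ref{structure} and~\ref{main}.

\section{Moment inequalities under functional inequalities}\label{sec:appl}

\subsection{Iterated Poincar\'e inequalities}

Under \eqref{eq:IP}, the natural reference process draws a fresh sample from $\mu$ at rate $\eta$. For this process $N_p$ can be estimated directly.

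\begin{cor}\label{cor:Ros}
Assume \eqref{eq:IP}. Let $p\ge2$, let $F\in L^p(\mu;\Hd)$ have mean zero, and put $\sigma=\mu(F^2)^{1/2}$. Then for all $t>0$,
\begin{equation}\label{eq:Ros}
\|S_t^X(F)\|_p\le C\Big(\sqrt{\frac{pt}\eta}\,|\sigma|_p+\frac p\eta\,(\eta t)^{1/p}\|F\|_p\Big).
\end{equation}
If moreover $|F|_\infty\le b$ and $F\ne0$, then for all $\delta>0$,
\begin{equation}\label{eq:Bern}
\P\Big(\Big|\frac1tS_t^X(F)\Big|_\infty\ge\delta\Big)\le\e^2\,\frac{\tr\sigma^2}{|\sigma|_\infty^2}\,\exp\Big(-\frac{c\,\eta t\delta^2}{|\sigma|_\infty^2+b\delta}\Big).
\end{equation}
Both bounds hold, with $t=n$, for the sums $\Sigma_n=\sum_{k<n}F(X_k)$ along a stationary chain whose kernel $P$ satisfies $\|(I-P)u\|_2\ge\eta\|u\|_2$ for mean-zero $u$.
\end{cor}

\begin{proof}
By continuity we may assume that $F$ is bounded and $p>2$. Take $\Ee(u)=\eta\|u-\mu(u)\|_2^2$. For mean-zero $u\in\D(\L)$ we have
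\[
\|(1-\L)u\|_2^2\ge\|u\|_2^2+\|\L u\|_2^2\ge\tfrac12(1+\eta)^2\|u\|_2^2 .
\]
So Assumption~\ref{AS} holds with $s=1$ and $K=\sqrt2$. If $\mu(G)=0$, splitting test functions into their mean and the remainder gives
\[
\alpha(G)^2\le\eta^{-1}\|G\|_2^2,\qquad\beta(G)\le\eta^{-1/2}|\mu(G^2)|_\infty^{1/2}+\eta^{-1}\sup|G|_\infty .
\]

Given $\lambda$, set $e=\mathbf 1_{\{2\sigma\le\lambda\sqrt\eta\}}$, $F'=F\mathbf 1_{\{4|F|\le\lambda\eta\}}$ and $G=e(F'-\mu(F'))e$. Then $\mu(G^2)\le e\sigma^2e$ and $|G|_\infty\le\lambda\eta/2$, so $\beta(G)\le\lambda$. With $F''=F-F'$, the decomposition
\[
F-G=(1-e)F+eF(1-e)+e\big(F''-\mu(F'')\big)e
\]
is orthogonal. Hence $\eta\,a_F(\lambda)\le2\tr((1-e)\sigma^2)+\|F''\|_2^2$. Integrating in $\lambda$, we find
\[
N_p(F)\le2\eta^{-1/2}|\sigma|_p+4\eta^{1/p-1}\|F\|_p .
\]
Apply this estimate and Theorem~\ref{structure}(i), at time $p$, to the process $(X_{rt/p})_{r\ge0}$, whose gap is $\eta t/p$. This gives \eqref{eq:Ros}. It gives the same bound for $S_T^X(F)$ when $T$ is exponential with rate $p/t$.

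In discrete time, the case $p>\eta n$ follows from $\|\Sigma_n\|_p\le n\|F\|_p$. Otherwise $s:=p/n\le\eta\le2$. Run the chain with a Poisson clock of rate one, let $T$ be exponential with rate $s$, and let $N$ be the number of steps made before $T$. Then $\P(N=k)=s(1+s)^{-k-1}$, and the conditional mean of $S_T(F)$ given $N$ and the chain is $\Sigma_{N+1}/(1+s)$. Since $\Sigma_n$ has the law of $\Sigma_{N+1+n}-\Sigma_{N+1}$,
\[
\|\Sigma_n\|_p\le\big(1+(1+s)^{n/p}\big)\|\Sigma_{N+1}\|_p\le3(1+\e)\|S_T(F)\|_p .
\]

For \eqref{eq:Bern}, write $v=|\sigma|_\infty^2$ and $D=\tr\sigma^2/v\ge1$. Then $|\sigma|_p^p\le Dv^{p/2}$ and $\|F\|_p^p\le Dvb^{p-2}$. By Young's inequality, \eqref{eq:Ros} implies
\[
\|S_t^X(F)\|_p\le CD^{1/p}\big(\sqrt{ptv/\eta}+pb/\eta\big).
\]
Use Markov's inequality with $p=c\eta t\delta^2/(v+b\delta)$. If this number is less than $2$, then \eqref{eq:Bern} is trivial.
\end{proof}

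The orders $\sqrt p$ and $p$ in \eqref{eq:Ros} are those obtained in \cite{JZ} for independent summands. Neither can be lowered, even for scalar functions of the resampling process. The first is forced by the central limit theorem. For the second, take $t=p/\eta$ and $\|F\|_2\ll\|F\|_p$. No resampling occurs with probability $\e^{-p}$, so $\|S_t(F)\|_p\ge t\|F\|_p/\e$. For $d=1$, \eqref{eq:Ros} refines the bound $C\sqrt{pn/\eta}\,\|F\|_p$ of \cite{NRR}, which was proved with the absolute gap in place of $\eta$.

\subsection{Comparison of Dirichlet forms}

\begin{cor}\label{cor:Peskun}
Let $Y$ be reversible, $t>0$ and $K\ge1$. Suppose that one of the following holds.
\begin{enumerate}
\item[\rm(a)] $\D(\L)\subset\D(\Ee)$, and $\Ee(u)\le K\<-\L u,u\>$ for all $u\in\D(\L)$.
\item[\rm(b)] $X$ is reversible, and $\|S_t^X(f)\|_2^2\le K\|S_t^Y(f)\|_2^2$ for all real $f\in L^2(\mu)$.
\end{enumerate}
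Then $\|S_t^X(F)\|_p\le CKp\,\|S_t^Y(F)\|_p$ for all $p\ge2$, $d\ge1$ and $F\in L^p(\mu;\Hd)$.
\end{cor}

\begin{proof}
We check Assumption~\ref{AS} with $s=1/t$. In case (a), the function $u=R_sg$ satisfies
\[
\|Q_s^{1/2}u\|_2^2\le K\<g,u\>\le K\|Q_s^{-1/2}g\|_2\|Q_s^{1/2}u\|_2 ,
\]
which is the required bound.

For (b), note that $2(x-1+\e^{-x})/x^2$ lies between $1/(1+x)$ and $2/(1+x)$ for $x>0$. By the spectral theorem,
\begin{equation}\label{eq:var}
t\<f,Q_{1/t}^{-1}f\>\le\|S_t^Y(f)\|_2^2\le2t\<f,Q_{1/t}^{-1}f\>,
\end{equation}
and likewise for $X$. So $0\le R_s\le2KQ_s^{-1}$, and the Cauchy--Schwarz inequality gives the assumption with constant $2K$.
\end{proof}

Thus, for reversible processes, a comparison of scalar second moments at one time implies a comparison of all higher Schatten moments at that time. Case (a) applies with $K=1$ to $\L=\Delta+\nabla U\cdot\nabla+Z$ and $\L_Y=\Delta+\nabla U\cdot\nabla$ on a closed manifold, where $U$ and $Z$ are smooth, $\mu=\e^U\d x$ and $\mathrm{div}_\mu Z=0$. The bound is uniform in the drift, the potential and the manifold.

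Theorem~\ref{main} can also exploit the antisymmetric part of the generator. Consider the non-mixing example $\L=\partial_x+\partial_y^2$ on $(\R/2\pi\Z)^2$ from \cite{Zhu}. Since $\sqrt2\,|s+\ell^2-\i k|\ge s+\ell^2+|k|$, Assumption~\ref{AS} holds for all $s$ with $K=\sqrt2$ and $\L_Y=-|\partial_x|+\partial_y^2$. This diffusion is therefore dominated by a Cauchy process in $x$ paired with an independent Brownian motion in $y$.

\section{Sharpness of Theorem \ref{main}}\label{sec:sharp}

\subsection{The order of the constant}

In the example for Theorem~\ref{sharp}, a subspace loses a fraction $1/m$ of itself at each jump. The projections describing these losses commute along $X$, so a small part of the subspace survives for a long time. Along $Y$ they are free, and no part survives. We first quantify the latter fact by the standard first-letter argument.

\begin{lem}\label{lem:free}
Let $\mathsf G$ be the free product of groups $\mathsf G_1,\dots,\mathsf G_{100m}$ of order $m\ge2$, and let $q_i=\frac1m\sum_{g\in\mathsf G_i}g$ act on $\ell^2(\mathsf G)$ by left translation. Then
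\[
\|(1-q_1)\cdots(1-q_{100m})\|^2\le9/10 .
\]
\end{lem}

\begin{proof}
Let $e_i$ be the projection onto the span of the reduced words starting in $\mathsf G_i$. These projections are mutually orthogonal, and $(1-e_i)q_i(1-e_i)=(1-e_i)/m$. In particular $\|(1-e_i)q_i\|=m^{-1/2}$.

We bound the adjoint product. For a unit vector $x_0$, put $y_i=q_ix_{i-1}$, $x_i=x_{i-1}-y_i$ and $\eps=\sum_i\|y_i\|^2=1-\|x_{100m}\|^2$. Since $x_{i-1}=x_0-\sum_{j<i}y_j$, Minkowski's inequality gives
\[
\Big(\sum_i\|e_ix_{i-1}\|^2\Big)^{1/2}\le1+\sum_j\|(1-e_j)y_j\|\le1+m^{-1/2}\sum_j\|y_j\|\le1+10\sqrt\eps .
\]
Next, $m^{-1/2}\|(1-e_i)x_{i-1}\|=\|q_i(1-e_i)x_{i-1}\|$, and so
\[
m^{-1/2}\|x_{i-1}\|\le\|y_i\|+2\|e_ix_{i-1}\| .
\]
Taking $\ell^2$ norms in $i$ gives $10\sqrt{1-\eps}\le2+21\sqrt\eps$, which forces $\eps\ge1/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We work on the time interval $[0,p]$, which can be rescaled to $[0,1]$ at the end. We shall choose first a large $m=2^k$, then large integers $N$ and $J$, and finally a large finite group.

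\emph{Construction.} Call $\xi,\xi'\in\{\pm1\}^N$ \emph{close} if $\xi\cdot\xi'\ge\frac12\e^{-6mp}N$. Let $\mathsf G$ be the free product of groups $\mathsf G_\xi\cong(\Z/2\Z)^k$, one for each $\xi$, modulo the relations that $\mathsf G_\xi$ and $\mathsf G_{\xi'}$ commute when $\xi$ and $\xi'$ are close. Killing the other generators shows that distinct, pairwise close points generate a direct product, and that pairwise non-close points generate a free product.

The group $\mathsf G$ is a finitely generated right-angled Coxeter group. It is therefore linear and residually finite \cite{Da}. So it has a sequence of finite quotients, of order $D$ say, along which the normalized trace of the regular representation converges to $\tau(g)=\mathbf 1_{\{g=1\}}$.

Let $\theta_j$ be the permutation matrix on $\C^{\{0,\dots,J\}}$ exchanging $0$ and $j$, and let $e_{00}$ be the projection onto coordinate $0$. Define
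\[
q_\xi=\frac1m\sum_{g\in\mathsf G_\xi}g,\qquad O_{\xi,j}=q_\xi\otimes\theta_j+(1-q_\xi)\otimes I\quad(1\le j\le J),\qquad\Pi=1\otimes e_{00}.
\]
In a finite quotient these are matrices of size $d=D(J+1)$, and each $O_{\xi,j}$ is a unitary involution. Let $E=U(d)\times\{\pm1\}^N$ carry the product of Haar measure and the uniform measure, and set $F(U,\xi)=U\Pi U^*$. Below, $\xi'$ and $j$ are uniform and drawn afresh at each jump.
\begin{itemize}
\item In $Y$, the matrix $U$ jumps to $UO_{\xi',j}$ at rate $m$, and $\xi$ does not move.
\item In $X$, the matrix $U$ jumps to $UO_{\xi,j}$ at rate $6m$, where $\xi$ is the current second component. Independently, each coordinate of $\xi$ is resampled at rate $6m$.
\end{itemize}
Both processes are reversible. For a function $u$ on $E$, put
\[
A=\E\big(u(UO_{\xi,j},\xi)-u(U,\xi)\big)^2,\qquad B=\E\big(u(U,\xi')-u(U,\xi)\big)^2 .
\]
The Efron--Stein inequality gives $\Ee_X(u)\ge3m(A+B)$. A jump of $Y$ is the composition of the three moves
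\[
(U,\xi)\to(U,\xi')\to(UO_{\xi',j},\xi')\to(UO_{\xi',j},\xi).
\]
By Haar invariance, $\Ee_Y(u)\le\frac{3m}2(A+2B)\le\Ee_X(u)$.

For either process, let $O_1,\dots,O_n$ be the increments of $U$ during $[0,p]$. Let $q_1,\dots,q_n$ be the projections occurring in them, and $h_0,\dots,h_n$ the holding times. Then $S_p(F)$ is unitarily equivalent to
\[
\Sigma=\sum_{i=0}^nh_i\,W_i\Pi W_i^*,\qquad W_i=O_1\cdots O_i .
\]
We have $0\le\Sigma\le p$ and $\tr\Sigma=pD$, so $D^{-1}\tr\Sigma^p\le p^p$. By polynomial approximation of $x^p$ on $[0,p]$ and dominated convergence, along the finite quotients
\[
D^{-1}\|S_p(F)\|_p^p\longrightarrow\E(\tau\otimes\tr)(\Sigma^p),
\]
where $\Sigma$ now acts on $\ell^2(\mathsf G)\otimes\C^{J+1}$. It suffices to estimate this limit for each process.

\emph{Lower bound for $X$.} At any two times in $[0,p]$, the coordinates of $\xi$ have correlation at least $\e^{-6mp}$. By the law of large numbers, the values of $\xi$ at the jumps of $U$ are pairwise close with probability tending to one as $N\to\infty$. On this event $e=\prod_i(1-q_i)$ is a projection with $\tau(e)\ge(1-1/m)^n$. Every $O_i$ fixes the range of $e\otimes e_{00}$ pointwise, so $\Sigma$ acts on it as multiplication by $p$. Since $\E(1-1/m)^n=\e^{-6p}$, the limit for $X$ is at least $\frac12p^p\e^{-6p}$ once $N$ is large.

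\emph{Upper bound for $Y$.} Consider the event that any $100m$ or fewer consecutive holding times sum to at most $101$, the points $\xi'$ drawn are pairwise non-close, and the indices $j$ drawn are distinct. By choosing $m$ and then $N,J$ large, we can make its probability at least $1-p^{-p}$.

A nonempty product of distinct $\theta_j$ moves $0$. Hence, on this event,
\[
\Pi W_i^*W_l\Pi=(1-q_{i+1})\cdots(1-q_l)\otimes e_{00},\qquad i<l .
\]
By Lemma~\ref{lem:free}, this operator has norm at most $c_{l-i}$, where $c_r=(9/10)^{\lfloor r/(100m)\rfloor/2}$. The norm of $\Sigma$ equals that of the Gram matrix $[\sqrt{h_ih_l}\,\Pi W_i^*W_l\Pi]_{i,l}$. The Schur test gives
\[
\|\Sigma\|\le\max_i\sum_lh_l\,c_{|l-i|}\le\frac{2\cdot101}{1-\sqrt{9/10}}\le4000 .
\]
So the limit for $Y$ is at most $p\,4000^{p-1}+1$. Taking $p$-th roots and passing to a sufficiently large finite quotient proves the theorem.
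\end{proof}

\subsection{Exponents below two}

Take $\L=\partial_x+\partial_y^2$ and $\L_Y=\partial_y^2$ on $(\R/2\pi\Z)^2$. Assumption~\ref{AS} holds with $K=1$. Let $1\le p<2$ and
\[
f(x,y)=\mathbf 1_{[0,k^{-2}]}(x)\cos(ky),\qquad k=2,3,\dots
\]
Under $Y$ the first coordinate is frozen, and $\E(\int_0^1\cos(ky_r)\,\d r)^2\le k^{-2}$. Hence $\|S_1^Y(f)\|_p\le k^{-1-2/p}$.

If $X$ starts with $x\in[-\frac12,0]$, it crosses the strip exactly once during $[0,1]$. By Brownian scaling, $k^2S_1^X(f)$ then has a nondegenerate law that does not depend on $k$. So $\|S_1^X(f)\|_p\ge ck^{-2}$. The ratio of the two norms is at least $ck^{2/p-1}$, which tends to infinity.

\subsection{Variances do not suffice without reversibility}

Reversibility of $X$ cannot be dropped from Corollary~\ref{cor:Peskun}(b), even when the second moments are compared at all times.

\begin{prp}
For every integer $n\ge3$ there are a process $X$, a reversible process $Y$ and a bounded real function $f$ such that $\|S_t^X(g)\|_2\le C\|S_t^Y(g)\|_2$ for all $t>0$ and $g\in L^2(\mu)$, while for every $p>2$,
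\[
\|S_1^Y(f)\|_p\le Cp,\qquad\|S_1^X(f)\|_p\ge\tfrac12n^{1/2-1/p}.
\]
\end{prp}

\begin{proof}
Let $E=(\R/\Z)\times\{\pm1\}$ carry the uniform measure, with coordinates $x\in[-\frac12,\frac12)$ and $\epsilon$. In $X$, the point $x$ rotates at unit speed, and $\epsilon$ changes sign with probability $1/n$ at each passage of $x$ through $0$.

Put $w(x)=|x|^{-1}\mathbf 1_{\{|x|\ge\e^{-n}\}}$, so that $\int w\le2n$. The jump process $Y$ keeps $\epsilon$ fixed, and on each circle its Dirichlet form is $\Ee=\Ee'+\Ee''$, where
\[
\Ee'(u)=\int\big(u(x)-u(-x)\big)^2w(x)\,\d x,\qquad\Ee''(u)=\frac1n\iint\big(u(x)-u(y)\big)^2w(x)\,\d x\,\d y .
\]
Splitting the integral at $|x|=\ell$ gives $\Ee'(u)\le4\ell\|u'\|_2^2+4\|u\|_2^2/\ell$. Also $\Ee''(u)\le2(\sup u-\inf u)^2$. Hence
\begin{equation}\label{eq:circle}
\Ee(u)\le C\|u\|_2\|u'\|_2,\qquad\Ee(\mathbf 1_I)\le Cn\quad\text{for every arc }I .
\end{equation}

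Let $g$ have finite norm $\|g\|_*=\sup\{\<g,u\>:\Ee(u)\le1\}$. Then $g$ has mean zero on each circle, and its integral over any arc is at most $C\sqrt n\|g\|_*$ in modulus. So $|S_t^X(g)|\le C\sqrt n\|g\|_*$ on every path. A sign change occurs during $[0,t]$ with probability at most $t/n$.

If no sign change occurs, then $S_t^X(g)=A_tg(X_0)$, where $A_tg(x,\epsilon)=\int_0^tg(x+r,\epsilon)\,\d r$. We have $\|A_t^*v\|_2\le t\|v\|_2$ and $\|(A_t^*v)'\|_2\le2\|v\|_2$. By duality and \eqref{eq:circle}, $\|A_tg\|_2^2\le Ct\|g\|_*^2$. Combining the two cases, $\|S_t^X(g)\|_2^2\le Ct\|g\|_*^2$.

For general $g$, split the spectrum of $-\L_Y$ at $1/t$. Use the last bound on the upper part and the trivial bound $\|S_t^X(g)\|_2\le t\|g\|_2$ on the lower part. With \eqref{eq:var}, this gives
\[
\|S_t^X(g)\|_2^2\le Ct\<g,Q_{1/t}^{-1}g\>\le C\|S_t^Y(g)\|_2^2 .
\]

Now let $f(x,\epsilon)=n^{-1/2}\epsilon\,\mathrm{sgn}(x)w(x)$. On each circle, symmetrization and the Cauchy--Schwarz inequality give
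\[
\Big|\int fu^2\Big|\le\Ee'(u)^{1/2}\Big(\frac1n\int wu^2\Big)^{1/2}\le\Ee'(u)^{1/2}\big(2\Ee''(u)+4\|u\|_2^2\big)^{1/2}.
\]
Thus $\alpha(f)\le\beta(f)\le C$ and $N_p(f)^p\le\alpha(f)^2\beta(f)^{p-2}\le C^p$. Theorem~\ref{structure}(i), applied to $Y$ itself, gives $\|S_1^Y(f)\|_p\le Cp$.

With probability $1/(2n)$, the process $X$ starts at a point with $|x|\ge\frac14$ and changes sign during $[0,1]$. On this event $|S_1^X(f)|=2n^{-1/2}(n+\log|x|)\ge\sqrt n$, which gives the lower bound.
\end{proof}

\end{document}
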